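\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bv}{{\bf v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title[Free groups generated by two Heisenberg translations]
{Free groups generated by two Heisenberg translations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E40; Secondary 20E05, 20H10, 51M10}
\keywords{Complex hyperbolic geometry, Heisenberg translations, free groups, discreteness.}

\begin{document}

\begin{abstract}
Kalane and Parker found four conditions, each of which forces two unipotent parabolic
elements of ${\rm SU}(2,1)$ to generate a discrete free group. We give a short proof of
their theorem that uses no fundamental domains. Instead we show that, along any reduced
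word, the moduli of one corner entry form a convex sequence. The argument also allows two of
the conditions to be relaxed.
\end{abstract}

\maketitle

\section{Introduction}

The question of when two parabolic matrices
$\left(\begin{smallmatrix}1&\alpha\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\ \beta&1\end{smallmatrix}\right)$ generate a free group goes
back to Sanov \cite{san} and Brenner \cite{bre}. Chang, Jennings and Ree \cite{cjr} showed
that they do if $|\alpha\beta|\ge2$ and $|\alpha\beta\pm2|\ge2$, and Lyndon and Ullman
\cite{lu} enlarged this region. In complex hyperbolic geometry the place of these matrices is
taken by Heisenberg translations. Special families of pairs were studied by Xie, Wang and
Jiang \cite{xwj}, by Kalane and Tiwari \cite{kt} and by Parker and Will \cite{pw}. Kalane
and Parker \cite{kp} then gave sufficient conditions for a general pair with distinct fixed
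points to generate a discrete free group. Our purpose is to prove their theorem by a short
calculation.

For $j=1,2$ let $s_j\ge0$ and $t_j$ be real numbers, not both zero, let $\theta_j$ be an
angle, and write
$$
a_j=s_je^{i\theta_j},\qquad r_j=|s_j^2+it_j|^{1/2},\qquad \delta=\theta_1-\theta_2 .
$$
As in \cite{kp}, the generators are
\begin{equation}\label{eq-AB}
A=\begin{pmatrix}1&-\sqrt2\,\bar a_1&-s_1^2+it_1\\0&1&\sqrt2\,a_1\\0&0&1\end{pmatrix},
\qquad
B=\begin{pmatrix}1&0&0\\ \sqrt2\,a_2&1&0\\-s_2^2+it_2&-\sqrt2\,\bar a_2&1\end{pmatrix}.
\end{equation}
Inverting a generator changes the signs of its $a_j$ and $t_j$, so there is no loss in taking
$|\delta|\le\pi/2$. If $s_j=0$ then $\theta_j$ plays no role, and we choose it so that
$\delta=0$.

We write vectors in ${\mathbb C}^3$ as $\bv=(x,\sqrt2\,y,z)^T$, and denote the coordinates by
$x(\bv)$, $y(\bv)$, $z(\bv)$ when more than one vector is involved. A non-zero vector is
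\emph{null} if
\begin{equation}\label{eq-null}
\re(x\bar z)=-|y|^2 .
\end{equation}
Discreteness and freeness will both come from the following criterion.

\begin{proposition}\label{prop-crit}
Suppose that
\begin{equation}\label{eq-star}\tag{$\star$}
|z(B^{\eps}\bv)|+|z(B^{\eta}A^n\bv)|\ge 2\,|z(\bv)|
\end{equation}
for all null vectors $\bv$, all integers $n\ne0$ and all $\eps,\eta\in\{1,-1\}$. If a reduced
word $W$ in $A$ and $B$ contains $k$ letters $B^{\pm1}$, then its bottom left entry satisfies
$|W_{31}|\ge kr_2^2$. Moreover, $A$ and $B$ freely generate a discrete group.
\end{proposition}

Proving freeness by following the growth of a matrix entry along a word is a classical
device; see Sanov \cite{san} and Goldberg and Newman \cite{gn}. For the $2\times2$ matrices
above, it is well known that successive entries obey a three-term recurrence, from which
growth follows when $|\alpha|=|\beta|\ge2$. Here \eqref{eq-star} stands in for that recurrence.

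The result we prove is Theorem 1.2 of \cite{kp}. (Our numbering for that paper follows the
arXiv version.) To shorten the statement, put
$$
E_j=\Bigl(1-\frac{t_j}{r_j^2}\Bigr)^{1/3}+\Bigl(1+\frac{t_j}{r_j^2}\Bigr)^{1/3}.
$$

\begin{theorem}[Kalane and Parker]\label{thm-main}
Let $A$ and $B$ be as in \eqref{eq-AB}, with $|\delta|\le\pi/2$. Then $A$ and $B$ freely
generate a discrete group in each of the following cases:
\begin{enumerate}
\item[(1)] $r_1r_2\ge 2^{1/2}(E_1E_2)^{3/4}$;
\item[(2)] $s_1\neq0$ and $s_1r_2\ge 2+2(s_2/r_2)^3\cos\delta$;
\item[(3)] $s_2\neq0$ and $s_2r_1\ge 2+2(s_1/r_1)^3\cos\delta$;
\item[(4)] $s_1s_2\neq0$ and $s_1s_2\ge 4\cos^3(\delta/3)$.
\end{enumerate}
\end{theorem}

The original proof applies Klein's combination theorem to domains bounded by Cygan spheres
and fans. Its hardest step is to locate the point of a Cygan sphere farthest from a given
point of that sphere. This is done by reducing to a finite ${\mathbb R}$-circle and then
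maximising a trigonometric function. Kalane and Platis \cite{kpl} follow the same plan over
the quaternions, with a different maximisation. We will instead verify \eqref{eq-star}
directly from \eqref{eq-null}, and no result from these papers is assumed.

Kalane and Parker observed that (4) is contained in (2). Here is a quick way to see this.

\begin{lemma}\label{lem-four}
Condition {\rm(4)} of Theorem~\ref{thm-main} implies condition {\rm(2)}.
\end{lemma}

\begin{proof}
The function $\log\cos$ is concave on $(-\pi/2,\pi/2)$ and vanishes at $0$. Hence
$\log\cos(\delta/3)\ge\frac23\log\cos(\delta/2)$, that is,
$\cos^3(\delta/3)\ge\cos^2(\delta/2)$. Since $s_2\le r_2$ and $\cos\delta\ge0$, condition (4)
gives
\[
s_1r_2\ge s_1s_2\ge4\cos^2(\delta/2)=2+2\cos\delta\ge2+2(s_2/r_2)^3\cos\delta. \qedhere
\]
\end{proof}

For part (1), the geometry of Cygan spheres is replaced by the next lemma, which is proved by
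completing a square.

\begin{lemma}\label{lem-key}
Let $\kappa_j=\sqrt2\,r_j^2E_j^{-3/2}$. For every null vector $\bv$ and every integer $n\ne0$,
$$
|x(\bv)|+|x(A^n\bv)|\ge\kappa_1|z(\bv)|
\qquad\hbox{and}\qquad
|z(\bv)|+|z(B^n\bv)|\ge\kappa_2|x(\bv)|.
$$
\end{lemma}

In terms of these constants, condition (1) says precisely that $\kappa_1\kappa_2\ge4$.

\section{Background}

\subsection{Heisenberg translations}

The group ${\rm SU}(2,1)$ is taken with respect to the Hermitian form
$2\re(x\bar z)+2|y|^2$. Null vectors represent points on the boundary of the complex
hyperbolic plane; see Goldman \cite{gol}. We need only the following formulae.

Multiplying matrices shows that, for any integer $n$, the powers $A^n$ and $B^n$ are obtained
from \eqref{eq-AB} by replacing $(a_j,t_j)$ with $(na_j,nt_j)$. In coordinates,
\begin{align}
A^n:(x,y,z)&\longmapsto
\bigl(x-2n\bar a_1y-(n^2s_1^2-int_1)z,\ \ y+na_1z,\ \ z\bigr),\label{eq-A}\\
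B^n:(x,y,z)&\longmapsto
\bigl(x,\ \ y+na_2x,\ \ z-2n\bar a_2y-(n^2s_2^2-int_2)x\bigr).\label{eq-B}
\end{align}
Both maps preserve the form, so they send null vectors to null vectors. We will often use the
fact that $A$ does not change $z$.

The involution $\iota:(x,y,z)\longmapsto(z,y,x)$ also preserves the form. The pair
$(\iota B\iota,\iota A\iota)$ is the pair $(A,B)$ of \eqref{eq-AB} with the indices $1$ and
$2$ exchanged.

\subsection{A discreteness criterion}

\begin{proof}[Proof of Proposition~\ref{prop-crit}]
First we note that \eqref{eq-star} holds automatically when $n=0$ and $\eta=-\eps$. Indeed,
\eqref{eq-B} gives $z(B\bv)+z(B^{-1}\bv)=2(z-s_2^2x)$, and by \eqref{eq-null}
$$
|z-s_2^2x|^2=|z|^2+2s_2^2|y|^2+s_2^4|x|^2\ge|z|^2 .
$$

Write a reduced word with $k\ge1$ letters $B^{\pm1}$ as
$$
W=A^{n_k}B^{\eps_k}\cdots A^{n_1}B^{\eps_1}A^{n_0},
$$
where $n_j\in{\mathbb Z}$, $\eps_j=\pm1$, and $\eps_{j+1}=\eps_j$ whenever $0<j<k$ and
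$n_j=0$. Define null vectors $\bv_j$ and numbers $h_j$ by
$$
\bv_0=(1,0,0)^T,\qquad \bv_j=B^{\eps_j}A^{n_{j-1}}\bv_{j-1},\qquad h_j=|z(\bv_j)| .
$$
Since $A$ fixes $\bv_0$ and does not change $z$, we have $h_0=0$, $h_1=r_2^2$ and
$h_k=|W_{31}|$. For $0<j<k$, inequality \eqref{eq-star} applied to $\bv_j$ gives
$$
h_{j-1}+h_{j+1}=|z(B^{-\eps_j}\bv_j)|+|z(B^{\eps_{j+1}}A^{n_j}\bv_j)|\ge2h_j ;
$$
when $n_j=0$ this is the automatic case above. So the differences $h_{j+1}-h_j$ are
non-decreasing, and $|W_{31}|=h_k\ge kr_2^2$.

The remaining non-empty reduced words are the powers $A^n$ with $n\ne0$, whose top right entry
has modulus $|n^2s_1^2-int_1|\ge r_1^2$. Thus every non-empty reduced word has an off-diagonal
entry of modulus at least $\min(r_1^2,r_2^2)>0$. Hence $A$ and $B$ generate freely and the
identity is isolated in $\langle A,B\rangle$. These moduli are unaffected by unit scalars, so
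the same is true in ${\rm PU}(2,1)$.
\end{proof}

\section{A sharp inequality for Heisenberg translations}

\subsection{Proof of Lemma~\ref{lem-key}}

The second inequality follows from the first on conjugating by $\iota$, so we prove the first
and drop the index $1$. Let $p=(r^2+t)^{1/3}$ and $q=(r^2-t)^{1/3}$, which are non-negative,
and put
$$
c=\sqrt{pq},\qquad d=p-q .
$$
Then $(pq)^3=s^4$ and $p^3-q^3=2t$. Also $c^2+d^2=(p^3+q^3)/(p+q)=2r^{4/3}/E$. Therefore
\begin{equation}\label{eq-cd}
s^2=c^3,\qquad 2t=d^3+3c^2d,\qquad 2\kappa=(c^2+d^2)^{3/2}>0.
\end{equation}

There is nothing to prove if $z=0$, so we scale $\bv$ to have $z=1$. We may also assume
$n\ge1$, since otherwise we can replace $(\bv,n)$ with $(A^n\bv,-n)$. By \eqref{eq-null} we
have $x+\bar x=-2|y|^2$, and so \eqref{eq-A} gives
$$
w:=-\overline{x(\bv)}-x(A^n\bv)=2|y|^2+2n\bar ay+n^2s^2-int .
$$
By the triangle inequality, it suffices to show that $|w|\ge\kappa$. Multiply $w$ by
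$\lambda=nc+id$ and take the real part. Using \eqref{eq-cd} and $|a|=c^{3/2}$, we find
\begin{align*}
\frac1n\re(\lambda w)
&=2c|y|^2+2\re(\lambda\bar ay)+n^2c^4+td\\
&\ge 2c\Bigl(|y|-\tfrac12c^{1/2}|\lambda|\Bigr)^2-\tfrac12c^2|\lambda|^2
   +n^2c^4+\tfrac12(d^4+3c^2d^2)\\
&\ge\tfrac12\bigl(n^2c^4+2c^2d^2+d^4\bigr)\\
&\ge\tfrac12(c^2+d^2)^2 .
\end{align*}
Since $|\lambda|\le n(c^2+d^2)^{1/2}$, it follows that
$|w|\ge\frac12(c^2+d^2)^{3/2}=\kappa$. \qed

\subsection{Proof of Theorem~\ref{thm-main}(1)}

Squaring condition (1) gives $\kappa_1\kappa_2\ge4$. Apply the second inequality of
Lemma~\ref{lem-key} to $\bv$ and to $A^n\bv$, recalling that $z(A^n\bv)=z(\bv)$, and then
apply the first inequality:
\begin{align*}
|z(B^\eps\bv)|+|z(B^\eta A^n\bv)|
&\ge\kappa_2\bigl(|x(\bv)|+|x(A^n\bv)|\bigr)-2|z(\bv)|\\
&\ge(\kappa_1\kappa_2-2)\,|z(\bv)|\ \ge\ 2|z(\bv)| .
\end{align*}
This is \eqref{eq-star}, and Proposition~\ref{prop-crit} completes the proof. \qed

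\subsection{Equality in Lemma~\ref{lem-key}}

The remarks here are not needed for the theorem. Take $n=1$, so that $\lambda=c+id$. The null
vector with coordinates
$$
x=-\tfrac14|\lambda|^2\lambda,\qquad y=-\tfrac12c^{1/2}e^{i\theta}\bar\lambda,\qquad z=1
$$
has $x(A\bv)=\bar x$ and $|x|=\kappa/2$. Thus the constant $\kappa$ cannot be improved. The
cube roots in condition (1) are those of Cardano's solution $d=p-q$ of the cubic in
\eqref{eq-cd}.

The isometric sphere of $B^{\pm1}$ is given by $|z(B^{\pm1}\bv)|=|z(\bv)|$. On it, the lemma
shows that the Cygan norm $|x/z|^{1/2}$ is at most $(2/\kappa_2)^{1/2}$. This recovers the
radius in Proposition~4.1 of \cite{kp}.

\section{An estimate from vertical projection}

The proof of part (2) in \cite{kp} rests on the fact that the isometric spheres of $B^{\pm1}$
project to discs in the $y$-plane. The next lemma is an algebraic form of that fact.

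\begin{lemma}\label{lem-disc}
For $\eps=\pm1$ let $\zeta_\eps=\eps a_2/(s_2^2+i\eps t_2)$. If $\bv$ is null and $z(\bv)=1$,
then
$$
|z(B^\eps\bv)|\ge r_2^2\,|y(\bv)-\zeta_\eps|^2 .
$$
\end{lemma}

\begin{proof}
Let $\mu=s_2^2-i\eps t_2$, so that $|\mu|=r_2^2$ and
$\re(1/\mu)=s_2^2/r_2^4=|\zeta_\eps|^2$. By \eqref{eq-B} we have
$z(B^\eps\bv)/\mu=1/\mu-2\bar\zeta_\eps y-x$. By \eqref{eq-null}, the real part of this number
is $|\zeta_\eps|^2-2\re(\bar\zeta_\eps y)+|y|^2=|y-\zeta_\eps|^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main} parts (2), (3) and (4)}

Put $\xi=s_1r_2e^{i\delta}$ and $\sigma=(s_2/r_2)^3$. To verify \eqref{eq-star} we may again
assume that $z(\bv)=1$. Apply Lemma~\ref{lem-disc} to $\bv$ and to $A^n\bv$. As
$\zeta_\eps-\zeta_\eta=(\eps-\eta)s_2^2a_2/r_2^4$, we obtain
\begin{align}
|z(B^\eps\bv)|+|z(B^\eta A^n\bv)|
&\ge r_2^2\bigl(|y-\zeta_\eps|^2+|y+na_1-\zeta_\eta|^2\bigr)\notag\\
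&\ge\tfrac12r_2^2\,|na_1+\zeta_\eps-\zeta_\eta|^2
\ =\ \tfrac12\,|n\xi+(\eps-\eta)\sigma|^2 .\label{eq-xi}
\end{align}
Suppose that (2) holds and $n\neq0$. Multiplying by $e^{-i\delta}$ and taking the real part
gives
$$
|n\xi+(\eps-\eta)\sigma|\ge s_1r_2-2\sigma\cos\delta\ge2 .
$$
So \eqref{eq-star} holds, and part (2) follows from Proposition~\ref{prop-crit}. Part (3) is
part (2) for the pair $(\iota B\iota,\iota A\iota)$, and part (4) follows from part (2) by
Lemma~\ref{lem-four}. This completes the proof of Theorem~\ref{thm-main}. \qed

\subsection{A sharper form of Theorem~\ref{thm-main}(2)}

If we keep the modulus in \eqref{eq-xi}, rather than passing to a real part, we get an
analogue of the criterion of Chang, Jennings and Ree.

\begin{corollary}\label{cor-discs}
If $|\xi|\ge2$, $|\xi-2\sigma|\ge2$ and $|\xi+2\sigma|\ge2$, then $A$ and $B$ freely generate
a discrete group.
\end{corollary}

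\begin{proof}
We have $|n\xi+(\eps-\eta)\sigma|\ge2$ for $n=\pm1$ by hypothesis, and for $|n|\ge2$ because
$|n\xi|\ge4$ and $\sigma\le1$. Now use \eqref{eq-xi} and Proposition~\ref{prop-crit}.
\end{proof}

Condition (2) implies the hypothesis of Corollary~\ref{cor-discs}, and exchanging the indices
relaxes condition (3) in the same way. For example, when $t_1=t_2=0$ and $\delta=\pi/3$ the
corollary requires $s_1s_2\ge2$, whereas Theorem~\ref{thm-main} requires $s_1s_2\ge3$.

\end{document}
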